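\documentclass[12pt,a4paper,twoside,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm,centering]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\pa}{\partial}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\inn}[1]{\langle #1 \rangle}

\title[The Podle\'s sphere is a spectral metric space]{A short proof that the Podle\'s sphere is a spectral metric space}
\author{Claude}
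\date{Autonomous unpublished manuscript}

\subjclass[2020]{58B32, 58B34; 46L89, 46L30}
\keywords{Compact quantum metric spaces, Podle\'s sphere, Lipschitz algebra, spectral triples}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Aguilar and Kaad that the D\k{a}browski-Sitarz spectral triple makes the standard Podle\'s sphere a compact quantum metric space. The proof covers the whole Lipschitz algebra. It rests on one algebraic identity: after multiplication on both sides by a generator of quantum $SU(2)$, the commutator with the Dirac operator depends norm-continuously on its argument. A telescoping sum then shows that the matrix entries of Lipschitz elements decay geometrically.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
A spectral triple determines a distance between the states of its $C^*$-algebra, \cite{Con89}, and Rieffel's theory of compact quantum metric spaces asks whether this distance induces the weak $*$-topology, \cite{Rie98}. The standard Podle\'s sphere $S_q^2$ is a natural test case. It is a homogeneous space for quantum $SU(2)$, \cite{Pod87,Wor87}, and it carries the equivariant Dirac operator $D_q$ of D\k{a}browski and Sitarz, \cite{DaSi03}. Aguilar and Kaad answered the question affirmatively for every $q \in (0,1)$, \cite[Theorem 8.3]{AgKa18}, and their theorem is the starting point for later work on quantum Gromov-Hausdorff convergence and on quantum $SU(2)$ itself, \cite{AKK22,KaKy22}. It concerns the seminorm $L_{D_q}$ on its maximal domain, the Lipschitz algebra, where computations with polynomials do not apply directly.

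We know of two proofs. The original one differentiates spectral projections by a limiting procedure, goes on to matrix units and to Lipschitz elements supported in a single column, and inverts the derivation by means of a vertical and a horizontal quantum integral. The second is due to Mikkelsen and Kaad and applies to all quantum projective spaces, \cite[Theorem 5.11 and Corollary 5.12]{MiKa23}. It builds finite dimensional approximations from the coaction and a sequence of states converging to the counit. The error is controlled by passing, through a conditional expectation, to a quantized interval, whose metric is then analyzed separately.

In this paper we prove the theorem of Aguilar and Kaad, for the same maximal seminorm, without any of these constructions. Recall that $S_q^2$ is the unitization of the compact operators on $\ell^2(\nn_0)$. We show directly that the matrix entries of a compact Lipschitz element satisfy
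\begin{equation}\label{eq:intro}
|x_{j,k}| \leq \frac{q^{\max\{j,k\}}}{1-q} \cdot L_{D_q}(x) .
\end{equation}
The right hand side is square summable, and the theorem follows at once. Besides standard facts on quantum $SU(2)$ and the spectral triple, the only results we use are Podle\'s' description of $S_q^2$ and Rieffel's total boundedness criterion.

Here is the method. Let $a$ and $b$ be the generators of quantum $SU(2)$ and let $\pa_1(x)$ be the lower left corner of $[D_q,x]$. On polynomials, $\pa_1$ is a multiple of the commutator with the unbounded stereographic coordinate $a^* b^{-1}$. Clearing the denominator gives
\[
(1-q^2) \cdot b \, \pa_1(x) \, b = q \cdot b x a^* - a^* x b .
\]
The right hand side is norm-continuous in $x$. Tested against polynomial vectors, so is the left hand side, and the identity therefore passes to all Lipschitz elements for free. Its matrix entries compare $x_{j,k}$ with $x_{j+1,k+1}$, and summing along a diagonal yields \eqref{eq:intro}.

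Several ingredients have precedents. The stereographic coordinate, and the fact that the differential calculus on $S_q^2$ becomes inner once a pole is removed, are found in the work of Chu, Ho and Zumino, \cite{CHZ96}; see also the related decoupling technique of Schm\"udgen and Wagner, \cite{ScWa02}. The relation between $x_{j,k}$ and $x_{j+1,k+1}$ appears, with a different derivation, in \cite[Proposition 6.6]{AgKa18}, and summation along diagonals underlies the horizontal integral of that paper. Similar recursions are used for the Moyal plane in \cite{CDMW11}. Our contribution is to reach this relation on the whole Lipschitz algebra by norm-continuity, and to observe that an entrywise estimate, applied to $x$ and $x^*$, is all that the theorem requires.

\section{Preliminaries on quantum metrics}\label{s:prelim}
We write $\nn_0 := \nn \cup \{0\}$, and inner products are linear in the second variable.

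\begin{dfn}\label{d:cqms}
Let $\mathfrak{A}$ be a unital $C^*$-algebra and let $L : \mathfrak{A} \to [0,\infty]$ be a seminorm. The pair $(\mathfrak{A},L)$ is a \emph{compact quantum metric space} if
\begin{enumerate}
\item $L$ is $*$-invariant, lower semi-continuous and finite on a dense subspace;
\item $L(x) = 0$ if and only if $x \in \cc 1$;
\item the formula $mk_L(\mu,\nu) := \sup\{ |\mu(x) - \nu(x)| \mid L(x) \leq 1 \}$ defines a metric on the state space which induces the weak $*$-topology.
\end{enumerate}
\end{dfn}

\begin{thm}[{\cite[Theorem 1.8]{Rie98}, \cite[Proposition 1.3]{OzRi05}}]\label{t:rieffel}
Suppose that $L$ satisfies $(1)$ and $(2)$. If there is a state $\mu$ such that $\{ x \in \mathfrak{A} \mid L(x) \leq 1 , \ \mu(x) = 0 \}$ is totally bounded in norm, then $(3)$ holds.
\end{thm}

Now let $(\cA,H,D)$ be a spectral triple, where $\cA$ is a dense $*$-subalgebra of $\mathfrak{A}$ and $\mathfrak{A}$ acts unitally and faithfully on $H$. For \emph{every} $x \in \mathfrak{A}$ the commutator with $D$ makes sense as a sesquilinear form,
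\[
\omega_x(\eta,\xi) := \inn{D \eta, x \xi} - \inn{\eta, x D \xi} \qquad \eta,\xi \in \Dom(D) .
\]
For fixed $\eta$ and $\xi$, the map $x \mapsto \omega_x(\eta,\xi)$ is a bounded linear functional on $\mathfrak{A}$.

\begin{dfn}\label{d:seminorm}
For $x \in \mathfrak{A}$ we put
\[
L_D(x) := \sup\big\{ |\omega_x(\eta,\xi)| \mid \eta,\xi \in \Dom(D) , \ \|\eta\| = \|\xi\| = 1 \big\} .
\]
When $(\mathfrak{A},L_D)$ is a compact quantum metric space, it is called a \emph{compact spectral metric space}, \cite{BMR10}.
\end{dfn}

This is the seminorm of \cite[Definition 2.2]{AgKa18}. Its domain is the Lipschitz algebra, on which it equals the norm of $[D,x]$, but we shall work directly from the definition. Condition $(1)$ always holds for $L_D$. Indeed, $L_D$ is a supremum of continuous seminorms, it is finite on $\cA$, and $\omega_{x^*}(\eta,\xi) = - \overline{\omega_x(\xi,\eta)}$. Moreover, $L_D(1) = 0$ because $D$ is symmetric.

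\section{The Dirac operator on the Podle\'s sphere}\label{s:dirac}
This section fixes the notation, which follows \cite{AgKa18,DaSi03}. A general reference is \cite{KlSc97}.

Let $q \in (0,1)$. The unital $C^*$-algebra $SU_q(2)$ is universal for two generators $a,b$ with
\[
ba = qab , \quad b^* a = q a b^* , \quad b b^* = b^* b , \quad a^* a + q^2 b b^* = 1 = a a^* + b b^* .
\]
The $*$-algebra $\cO(SU_q(2))$ generated by $a$ and $b$ has a grading $\bigoplus_{n \in \zz} \cA_n$ in which $a,b$ have degree $1$ and $a^*,b^*$ have degree $-1$. The subalgebra $\cO(S_q^2) := \cA_0$ is generated as a unital algebra by
\[
A := b^* b , \qquad B := a b^* , \qquad B^* = b a^* ,
\]
and its norm-closure is the \emph{standard Podle\'s sphere} $S_q^2$.

\subsection{The spectral triple}
Let $\pa_k$ be the automorphism of $\cO(SU_q(2))$ which multiplies $\cA_n$ by $q^{n/2}$. There are linear maps $\pa_e : \cA_n \to \cA_{n-2}$ and $\pa_f : \cA_n \to \cA_{n+2}$ determined by
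\[
\begin{array}{lll}
\pa_e(a) = -b^* , & \quad \pa_e(b) = q^{-1} a^* , & \quad \pa_e(a^*) = \pa_e(b^*) = 0 , \\
\pa_f(a^*) = q b , & \quad \pa_f(b^*) = -a , & \quad \pa_f(a) = \pa_f(b) = 0 ,
\end{array}
\]
and the rule $\pa(xy) = \pa(x) \pa_k(y) + \pa_k^{-1}(x) \pa(y)$ for $\pa \in \{\pa_e,\pa_f\}$. By this rule, $\pa_1 := q^{1/2} \pa_e : \cA_0 \to \cA_{-2}$ is an ordinary derivation, with
\begin{equation}\label{eq:values}
\pa_1(A) = b^* a^* , \qquad \pa_1(B) = -(b^*)^2 , \qquad \pa_1(B^*) = q^{-1} (a^*)^2 ,
\end{equation}
and
\begin{equation}\label{eq:leibniz}
\pa_e(x \xi) - x \pa_e(\xi) = \pa_1(x) \xi \qquad x \in \cA_0 , \ \xi \in \cA_1 .
\end{equation}

The Haar state $h$ on $SU_q(2)$ is faithful, \cite[Theorem 1.1]{Nag93}. We put $\inn{x,y} := h(x^* y)$, write $\| \cdot \|_h$ for the associated norm, and let $H_{\pm}$ be the completion of $\cA_{\pm 1}$. Left multiplication represents $S_q^2$ faithfully on $H_+ \oplus H_-$. The Dirac operator $D_q$ is the closure of
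\[
\begin{pmatrix} 0 & \pa_f \\ \pa_e & 0 \end{pmatrix} : \cA_1 \oplus \cA_{-1} \to H_+ \oplus H_- .
\]

\begin{thm}[\cite{DaSi03}, see also \cite{NeTu05}]\label{t:triple}
$\big( \cO(S_q^2), H_+ \oplus H_-, D_q \big)$ is a spectral triple. In particular, $D_q$ is selfadjoint and has bounded commutators with $\cO(S_q^2)$.
\end{thm}

From now on, $\omega_x$ and $L := L_{D_q}$ refer to this spectral triple.

\subsection{Matrix entries}
Let $\{e_k\}$ be the standard basis of $\ell^2(\nn_0)$ and put $s_k := \sqrt{1 - q^{2k}}$. The formulae
\begin{equation}\label{eq:rho}
\rho(a) e_k = s_{k+1} e_{k+1} , \qquad \rho(b) e_k = q^k e_k
\end{equation}
define a representation $\rho$ of $SU_q(2)$. We let $\mathbb{K}$ denote the compact operators on $\ell^2(\nn_0)$.

\begin{prop}[{\cite[Proposition 4]{Pod87}}]\label{p:podles}
The restriction of $\rho$ to $S_q^2$ is a $*$-isomorphism onto $\mathbb{K} + \cc 1$.
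\end{prop}

For $x \in S_q^2$ we write $x_{j,k} := \inn{e_j, \rho(x) e_k}$. The state $\psi_\infty$ on $S_q^2$ is defined by the condition $\rho(x) - \psi_\infty(x) 1 \in \mathbb{K}$.

\section{A bounded form of the Dirac commutator}\label{s:bounded}
Consider the bounded linear map
\[
T : S_q^2 \to S_q^2 \qquad T(x) := q \cdot b x a^* - a^* x b .
\]
It does take values in $S_q^2$, since it preserves $\cA_0$.

\begin{lemma}\label{l:identity}
For all $x \in \cO(S_q^2)$ we have $T(x) = (1 - q^2) \cdot b \, \pa_1(x) \, b$.
\end{lemma}
\begin{proof}
Both sides lie in $\cA_0$, so by Proposition \ref{p:podles} it is enough to compare their images under $\rho$. Put $\alpha := \rho(a)$ and $\beta := \rho(b) = \rho(b^*)$. We compute on the linear span of the vectors $e_k$, which is invariant under $\alpha$, $\alpha^*$ and $\beta$. On this space $\beta$ is invertible and
\[
\beta^{-1} \alpha \beta = q^{-1} \alpha , \qquad \beta \alpha^* \beta^{-1} = q^{-1} \alpha^* , \qquad \alpha^* \alpha - \alpha \alpha^* = (1 - q^2) \beta^2 .
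\]
For $z := \alpha^* \beta^{-1}$ we get
\begin{align*}
[z,\rho(A)] = [z,\beta^2] & = \alpha^* \beta - q^{-1} \beta \alpha^* = (q - q^{-1}) \cdot \beta \alpha^* , \\
[z,\rho(B)] = [z,\alpha \beta] & = q^{-1} (\alpha^* \alpha - \alpha \alpha^*) = (q - q^{-1}) \cdot (- \beta^2) , \\
[z,\rho(B^*)] = [z,\beta \alpha^*] & = (1 - q^{-2}) (\alpha^*)^2 = (q - q^{-1}) \cdot q^{-1} (\alpha^*)^2 .
\end{align*}
Comparing with \eqref{eq:values}, we see that
\[
[z,\rho(x)] = (q - q^{-1}) \cdot \rho(\pa_1(x))
\]
holds on the generators. Both sides are derivations in $x$, so it holds on $\cO(S_q^2)$. Now multiply by $-q \beta$ on the left and by $\beta$ on the right, and use that $\beta z = q^{-1} \alpha^*$ and $z \beta = \alpha^*$.
\end{proof}

The next step takes us from polynomials to arbitrary Lipschitz elements.

\begin{prop}\label{p:estimate}
Let $x \in S_q^2$ with $L(x) < \infty$. For all $j,k \in \nn_0$ we have
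\[
|T(x)_{j,k}| \leq (1 - q^2) \cdot q^{j+k} \cdot L(x) .
\]
\end{prop}
\begin{proof}
Fix $\eta,\xi \in \cA_0$. Then $b^* \eta \in \cA_{-1}$ and $b \xi \in \cA_1$ belong to $\Dom(D_q)$. For $y \in \cO(S_q^2)$, the symmetry of $D_q$, Equation \eqref{eq:leibniz} and Lemma \ref{l:identity} give
\[
(1 - q^2) \cdot \omega_y(b^* \eta, b \xi) = (1 - q^2) \cdot h\big( \eta^* b \, \pa_1(y) \, b \xi \big) = h\big( \eta^* T(y) \xi \big) .
\]
The two outer expressions are norm-continuous in $y$, so they agree for all $y \in S_q^2$. Taking $y = x$, the definition of $L$ yields
\begin{equation}\label{eq:weak}
\big| h\big( \eta^* T(x) \xi \big) \big| \leq (1 - q^2) \cdot L(x) \cdot \| b^* \eta \|_h \cdot \| b \xi \|_h .
\end{equation}
Both sides of \eqref{eq:weak} are norm-continuous in $\eta$ and $\xi$, so the inequality holds for all $\eta,\xi \in S_q^2$.

By Proposition \ref{p:podles} there are elements $f_k \in S_q^2$ with $\rho(f_k) = \inn{e_0, \cdot \,} e_k$. They satisfy $f_j^* y f_k = y_{j,k} f_0$ for all $y \in S_q^2$. Since $b^* b = b b^* = A$ and $A_{k,k} = q^{2k}$, it follows that
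\[
h\big( f_j^* T(x) f_k \big) = T(x)_{j,k} \, h(f_0) , \quad \| b^* f_j \|_h^2 = q^{2j} h(f_0) , \quad \| b f_k \|_h^2 = q^{2k} h(f_0) .
\]
As $f_0$ is a non-zero projection and $h$ is faithful, we have $h(f_0) > 0$. Apply \eqref{eq:weak} with $\eta = f_j$ and $\xi = f_k$, and divide by $h(f_0)$.
\end{proof}

\section{Decay of matrix entries}\label{s:decay}

\begin{prop}\label{p:decay}
Let $x \in S_q^2$ with $L(x) < \infty$ and $\psi_\infty(x) = 0$. Then
\[
|x_{j,k}| \leq \frac{q^{\max\{j,k\}}}{1 - q} \cdot L(x) \qquad \text{for all } j,k \in \nn_0 .
\]
\end{prop}
\begin{proof}
Replacing $x$ by $x^*$ if necessary, we may assume that $j \leq k$. From \eqref{eq:rho} we read off that
\[
T(x)_{j,k+1} = q^{j+1} s_{k+1} \cdot x_{j,k} - q^{k+1} s_{j+1} \cdot x_{j+1,k+1} .
\]
Divide by $q^{j+1} s_{k+1}$ and apply Proposition \ref{p:estimate}. Since $q^{k-j} s_{j+1} \leq s_{k+1}$ and $1 - q^2 \leq s_{k+1}$, the result is
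\begin{equation}\label{eq:step}
|x_{j,k}| \leq |x_{j+1,k+1}| + \frac{(1 - q^2) q^k}{s_{k+1}} \cdot L(x) \leq |x_{j+1,k+1}| + q^k \cdot L(x) .
\end{equation}
Iterating $n$ times, we obtain
\[
|x_{j,k}| \leq |x_{j+n,k+n}| + (q^k + \ldots + q^{k+n-1}) \cdot L(x) .
\]
The operator $\rho(x)$ is compact, so $x_{j+n,k+n} \to 0$ as $n \to \infty$, and the estimate follows.
\end{proof}

\begin{remark}
Iterating the first inequality in \eqref{eq:step} instead replaces the constant $q^m/(1-q)$, where $m = \max\{j,k\}$, by $\sum_{n \geq m} (1 - q^2) q^n / s_{n+1}$. Gotfredsen, Kaad and Kyed showed that this sum is the distance from $q^{2m}$ to $0$ in the spectrum of $A$, \cite[Theorem A]{GKK21}. The improved constant is thus optimal for $j = k$.
\end{remark}

\section{The spectral metric on the Podle\'s sphere}\label{s:main}
We can now prove the theorem of Aguilar and Kaad.

\begin{thm}\label{t:main}
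For every $q \in (0,1)$, the seminorm $L_{D_q} : S_q^2 \to [0,\infty]$ makes $S_q^2$ a compact spectral metric space.
\end{thm}
\begin{proof}
Condition $(1)$ of Definition \ref{d:cqms} and the identity $L(1) = 0$ hold by Theorem \ref{t:triple} and the end of Section \ref{s:prelim}. If $L(x) = 0$, then Proposition \ref{p:decay} shows that all matrix entries of $x - \psi_\infty(x) 1$ vanish, so $x \in \cc 1$. This gives condition $(2)$.

By Theorem \ref{t:rieffel}, it remains to show that
\[
\mathscr{L} := \big\{ x \in S_q^2 \mid L(x) \leq 1 , \ \psi_\infty(x) = 0 \big\}
\]
is totally bounded. For $N \in \nn_0$, let $P_N$ be the orthogonal projection onto the span of $\{ e_k \mid k < N \}$. The operator norm is dominated by the Hilbert-Schmidt norm, and exactly $2m + 1$ pairs $(j,k)$ satisfy $\max\{j,k\} = m$. Hence Proposition \ref{p:decay} gives
\[
\| \rho(x) - P_N \rho(x) P_N \|^2 \leq \frac{1}{(1 - q)^2} \sum_{m = N}^\infty (2m + 1) q^{2m} \qquad \text{for all } x \in \mathscr{L} .
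\]
The case $N = 0$ shows that $\rho(\mathscr{L})$ is bounded, so each $P_N \rho(\mathscr{L}) P_N$ is a bounded subset of a finite dimensional space. The right hand side tends to $0$ as $N \to \infty$, and $\rho(\mathscr{L})$ is therefore totally bounded. Since $\rho$ is isometric on $S_q^2$, so is $\mathscr{L}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AgKa18}
K.~Aguilar and J.~Kaad, \emph{The Podle\'s sphere as a spectral metric space}, J. Geom. Phys. \textbf{133} (2018), 260--278. arXiv:1803.03027.

\bibitem{AKK22}
K.~Aguilar, J.~Kaad and D.~Kyed, \emph{The Podle\'s spheres converge to the sphere}, Comm. Math. Phys. \textbf{392} (2022), 1029--1061. arXiv:2102.12761.

\bibitem{BMR10}
J.~Bellissard, M.~Marcolli and K.~Reihani, \emph{Dynamical systems on spectral metric spaces}, arXiv:1008.4617.

\bibitem{CDMW11}
E.~Cagnache, F.~D'Andrea, P.~Martinetti and J.-C.~Wallet, \emph{The spectral distance on the Moyal plane}, J. Geom. Phys. \textbf{61} (2011), 1881--1897. arXiv:0912.0906.

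\bibitem{CHZ96}
C.-S.~Chu, P.-M.~Ho and B.~Zumino, \emph{The quantum 2-sphere as a complex quantum manifold}, Z. Phys. C \textbf{70} (1996), 339--344. arXiv:q-alg/9504003.

\bibitem{Con89}
A.~Connes, \emph{Compact metric spaces, Fredholm modules, and hyperfiniteness}, Ergodic Theory Dynam. Systems \textbf{9} (1989), 207--220.

\bibitem{DaSi03}
L.~D\k{a}browski and A.~Sitarz, \emph{Dirac operator on the standard Podle\'s quantum sphere}, Banach Center Publ. \textbf{61} (2003), 49--58.

\bibitem{GKK21}
T.~Gotfredsen, J.~Kaad and D.~Kyed, \emph{Gromov-Hausdorff convergence of quantised intervals}, J. Math. Anal. Appl. \textbf{500} (2021), 125131. arXiv:2007.09694.

\bibitem{KaKy22}
J.~Kaad and D.~Kyed, \emph{The quantum metric structure of quantum $SU(2)$}, arXiv:2205.06043.

\bibitem{KlSc97}
A.~Klimyk and K.~Schm\"udgen, \emph{Quantum groups and their representations}, Springer, Berlin, 1997.

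\bibitem{MiKa23}
M.~H.~Mikkelsen and J.~Kaad, \emph{Spectral metrics on quantum projective spaces}, arXiv:2310.04052.

\bibitem{Nag93}
G.~Nagy, \emph{On the Haar measure of the quantum $SU(N)$ group}, Comm. Math. Phys. \textbf{153} (1993), 217--228.

\bibitem{NeTu05}
S.~Neshveyev and L.~Tuset, \emph{A local index formula for the quantum sphere}, Comm. Math. Phys. \textbf{254} (2005), 323--341.

\bibitem{OzRi05}
N.~Ozawa and M.~A.~Rieffel, \emph{Hyperbolic group $C^*$-algebras and free-product $C^*$-algebras as compact quantum metric spaces}, Canad. J. Math. \textbf{57} (2005), 1056--1079.

\bibitem{Pod87}
P.~Podle\'s, \emph{Quantum spheres}, Lett. Math. Phys. \textbf{14} (1987), 193--202.

\bibitem{Rie98}
M.~A.~Rieffel, \emph{Metrics on states from actions of compact groups}, Doc. Math. \textbf{3} (1998), 215--229.

\bibitem{ScWa02}
K.~Schm\"udgen and E.~Wagner, \emph{Operator representations of cross product algebras of Podle\'s' quantum spheres}, arXiv:math/0212292.

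\bibitem{Wor87}
S.~L.~Woronowicz, \emph{Twisted $SU(2)$ group. An example of a noncommutative differential calculus}, Publ. Res. Inst. Math. Sci. \textbf{23} (1987), 117--181.

\end{thebibliography}

\end{document}
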